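\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intgrs}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\hgame}{\mathcal{H}}
\newcommand{\cntrset}{\mathcal{C}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\audit}{\mathtt{Audit}}
\newcommand{\take}{\mathtt{Take}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\parg}[1]{\paragraph{#1}}

\title{Tight Bounds for Parity Games on Integer Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study multidimensional energy parity games and, equivalently, single-sided parity games on vector addition systems with states ({\sc vass}). Abdulla, Mayr, Sangnier and Sproston proved that the Pareto frontier of winning initial credits is computable. We determine how large it can be. With $n$ states, $d$ counters and updates of size at most $W$, every minimal credit is at most $(2nW)^{2^{O(d)}\sqrt{d!}}$, whatever the number of colors, and the frontier can be read off one finite parity game of this size. The exponent is optimal up to the factor $2^{O(d)}$: with a single color, the frontier can have $(nW)^{\sqrt{d!}/2^{O(d)}}$ elements, and deciding whether a given credit wins takes as much time, unconditionally. For the unknown initial credit problem we show that a credit of $(2dnW)^{O(d)}$ suffices, which is also optimal. In every fixed dimension, and with unary updates, all these problems are polynomial-time equivalent to ordinary parity games.
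\end{abstract}

\section{Introduction}

An \emph{integer game} is played by Player $0$ and Player $1$ on a finite graph with colored states, and every move adds a vector to $d$ counters. Player $0$ must satisfy the parity condition and keep all counters nonnegative. Such games are known as \emph{multidimensional energy parity games}. They are equivalent to parity games on \emph{single-sided} {\sc vass}, in which only Player $0$ updates the counters \cite{AMSS}.

The winning initial credits form an upward-closed set, whose minimal elements are its \emph{Pareto frontier}. The \emph{abstract} problem asks whether some credit wins, and the \emph{concrete} problem whether a given credit does. Throughout, $n$ is the number of states, $W$ bounds the updates, and $p$ is the number of colors.

\parg{Previous Work.}
The abstract problem is coNP-complete \cite{VCDHRR,CRR}. The main theorem of Abdulla, Mayr, Sangnier and Sproston \cite{AMSS} says that the Pareto frontier is computable, also when only some counters are given a value. Its proof yields no elementary bound. Jan\v{c}ar \cite{Jancar} obtained a tower of exponentials by a reduction to the games of \cite{BJK}.

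For games without a parity condition, Jurdzi\'nski, Lazi\'c and Schmitz \cite{JLS} proved that a credit of $(4nW)^{O(d^3)}$ suffices if any credit does. They solved the concrete problem in time $(nW)^{2^{O(d\log d)}}$, using counter thresholds with exponent $(3d)^{4d}$. The best bounds that we know for parity objectives are those of Colcombet, Jurdzi\'nski, Lazi\'c and Schmitz \cite{CJLS}: time $(nW)^{O((d+p)^3\log(d+p))}$ for the abstract problem and $(nW)^{2^{O(d\log(d+p))}}$ for the concrete one. They turn colors into extra dimensions, so these bounds are not polynomial in $nW$ for fixed $d$. Bounds on the credit that are independent of $p$ and polynomial in $nW$ were known in dimension one \cite{CD,AMPR}.

The concrete problem is 2EXPTIME-hard \cite{CS}. The proof adapts Lipton's construction \cite{Lipton} and gives an exponent of the form $2^{\Omega(d)}$. For coverability, a similar gap between $2^{\Omega(d)}$ and Rackoff's $2^{O(d\log d)}$ \cite{Rackoff} was closed in favor of the lower bound by K\"unnemann et al.\ \cite{KMSSW}, and this extends to alternating systems \cite{SS}.

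\parg{Our Contribution.}
We show that for energy games the gap closes at the other end. The right exponent for the Pareto frontier is
\[
\sqrt{d!}\cdot 2^{\pm O(d)}\;=\;2^{\frac12 d\log_2 d\,\pm\, O(d)},
\]
and it does not depend on the number of colors. The upper bound (Theorem~\ref{thm:main}) says more: Player $0$ loses nothing if all counters are capped at $(2nW)^{2^{O(d)}\sqrt{d!}}$. The lower bounds (Theorems~\ref{thm:size} and~\ref{thm:time}) apply to the entries of the frontier, to its cardinality, and to the time needed for the concrete problem. They use one color and no complexity assumption.

The main step concerns the abstract problem. We lower the exponent of the sufficient credit from $O(d^3)$ to the optimal $O(d)$, for any number of colors (Theorem~\ref{thm:abstract}). This reduces the abstract problem to a parity game of size $(2dnW)^{O(d^2)}$, and the exponent $d^2$ is optimal under the exponential time hypothesis (ETH).

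Several of our tools come from earlier work. Steering the cycles of a play with half-spaces, and cancelling cycles against each other, is the method of \cite{JLS}, which builds on \cite{Chaloupka,CV}. We choose the half-spaces by a cutting-plane rule from online learning (cf.\ \cite{MT}), and we interleave them with Zielonka's recursion on colors \cite{Zielonka}. The induction on the number of defined counters follows \cite{Rackoff,AMSS}, with the thin vectors of \cite{KMSSW}. Our addition to it is that only every second counter is expensive, which explains the square root. In the lower bound, Player $1$ enforces zero tests by challenges as in \cite{CS}. The new point there is that each level can reuse all counters of the higher levels.

\section{Integer Games}

\parg{Preliminaries.}
We write $\|v\|$ for the maximum norm, $\one$ for the all-ones vector, and $\cone(\Sigma)$ for the set of nonnegative real combinations of $\Sigma$, with $\cone(\emptyset)=\{0\}$. Vectors are compared componentwise. We let $m!!=m(m-2)(m-4)\cdots$, so that $m!!\ge\sqrt{m!}$.

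\parg{Model.}
Let $\cntrset$ be a set of $d$ counters. An integer game $\game=\tuple{Q,T,\kappa}$ consists of $n$ states $Q=Q_0\uplus Q_1$, transitions $T\subseteq Q\times\intgrs^{\cntrset}\times Q$, and a coloring $\kappa:Q\to\{0,\dots,2n\}$. Every state is the source of a transition. The \emph{weight} $w$ of a transition $\tuple{q,w,q'}$ satisfies $\|w\|\le W$, where $W\ge1$, and its color is $\kappa(q)$. The weight of a path is the sum of the weights of its transitions. By a \emph{cycle} we always mean a simple one. The game is \emph{single-sided} if all transitions with source in $Q_1$ have weight $0$. The games of \cite{AMSS} are those in which every weight is $0$ or $\pm$ a unit vector.

\parg{Runs and Strategies.}
In a state of $Q_i$, Player $i$ picks the next transition. A \emph{strategy} does so as a function of the path played so far. A \emph{run} is an infinite path. It satisfies the \emph{parity condition} if the highest color that it sees infinitely often is even.

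\parg{Winning Sets of Partial Configurations.}
A \emph{partial configuration} with domain $C\subseteq\cntrset$ is a pair $\tuple{q,x}$ with $q\in Q$ and $x\in\nat^C$. It is \emph{concrete} if $C=\cntrset$ and \emph{abstract} if $C=\emptyset$. We identify abstract configurations with states. An \emph{instantiation} is an extension to a concrete configuration.

A concrete $\tuple{q,x}$ is \emph{winning} if Player $0$ has a strategy from $q$ all of whose runs satisfy the parity condition and have $x+w\ge0$ for the weight $w$ of every prefix. A partial configuration is winning if one of its instantiations is. The minimal winning configurations with domain $C$ form the Pareto frontier $\mathtt{Pareto}[\game,C]$.

This is the energy semantics. The {\sc vass} semantics instead disables moves that make a counter negative. In a single-sided game only Player $0$ has such moves, so both semantics have the same winning sets \cite[Lemma~4]{AMSS}. All our results therefore apply to single-sided {\sc vass} as well.

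\parg{Capped Semantics.}
Under \emph{cap} $B\in\nat$, a counter with initial value $x$ starts at $\min(x,B)$, and adding $w$ changes its value $y$ to $\min(y+w,B)$. A concrete configuration is \emph{$B$-winning} if Player $0$ can ensure the parity condition while all capped counters stay nonnegative. The $B$-winning configurations are found by solving a finite parity game on $Q\times\{0,\dots,B\}^{\cntrset}$ with an added losing sink.

\parg{Properties.}
Winning sets are upward-closed and closed under restricting the domain, and a winning strategy visits only winning configurations. Hence, from a winning partial configuration, every move of Player $1$ and some move of Player $0$ leads to a winning one. The next lemma follows by induction on $i$.

\begin{lemma}\label{lem:shift}
Let $t\ge0$ and $B+t\le B'\le\infty$. Let $y_i$ and $y_i'$ be the values of a counter along the same path under the caps $B$ and $B'$. If $y'_0\ge y_0+t$, then $y'_i\ge y_i+t$ for all $i$. In particular, a $B$-winning configuration is winning, and it is $B'$-winning for every $B'\ge B$.
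\end{lemma}

\section{Game Problems}

We state our results for $d\ge1$. Table~\ref{tab} compares them with the earlier bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|l|l|l}
 & Earlier \cite{JLS,CJLS} & Upper bound & Lower bound\\\hline
Abstract: credit & $(4nW)^{O(d^3)}$ if $p=1$ & $(2dnW)^{O(d)}$ & $(nW)^{\Omega(d)}$\\
Abstract: time & $(nW)^{O((d+p)^3\log(d+p))}$ & $(2dnW)^{O(d^2)}$ & $(nW)^{\Omega(d^2)}$ (ETH)\\
Concrete, Pareto & $(nW)^{2^{O(d\log(d+p))}}$ & $(2nW)^{2^{O(d)}\sqrt{d!}}$ & $(nW)^{\sqrt{d!}/2^{O(d)}}$
\end{tabular}
\medskip
\caption{Old and new bounds. For running times, the new upper bounds give the size of the one parity game that has to be solved.}\label{tab}
\end{table}

\parg{Upper Bounds.}
Let $\beta(n,d,W)=(6dnW)^{4d+4}$.

\begin{theorem}\label{thm:abstract}
If a state $q$ is winning, then $\tuple{q,\beta\one}$ is $\beta$-winning for $\beta=\beta(n,d,W)$.
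\end{theorem}

For our main result, let $e_d=\prod_{i=1}^{d+2}\lceil6\sqrt i\,\rceil\le7^{d+2}\sqrt{(d+2)!}$ and
\[
B^*=(24\,d\,d!\,nW)^{e_d}=(2nW)^{2^{O(d)}\sqrt{d!}}.
\]

\begin{theorem}\label{thm:main}
A partial configuration is winning iff its instantiation with $B^*$ on all undefined counters is $B^*$-winning. In particular, for every $C\subseteq\cntrset$, all entries in $\mathtt{Pareto}[\game,C]$ are at most $B^*$.
\end{theorem}

Building and inspecting the capped games gives the following.

\begin{corollary}\label{cor}
All frontiers $\mathtt{Pareto}[\game,C]$ can be computed in time $(2nW)^{2^{O(d)}\sqrt{d!}}$ plus the time to solve one parity game of that size with at most $p+1$ colors. For the abstract problem the same holds with the bound $(2dnW)^{O(d^2)}$.
\end{corollary}

Parity games are integer games with zero weights. So for fixed $d$ and unary weights, our problems are polynomial-time equivalent to solving parity games. A recent preprint of Comin \cite[Theorem~1]{Comin}, which refines a search procedure due to OpenAI, gives a deterministic polynomial-time algorithm for parity games. With it, the bounds of Corollary~\ref{cor} are total running times. None of our theorems depends on that preprint. With the algorithm of Calude et al.\ \cite{Calude} instead, the exponents are multiplied by $O(\log(p+1))$.

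\parg{Lower Bounds.}

\begin{theorem}\label{thm:size}
For all $d\ge4$ and $W\ge2$ there is a single-sided game $\game$ with $d$ counters, $O(d^2)$ states and one color such that:
\begin{enumerate}
\item $\mathtt{Pareto}[\game,\cntrset]$ has more than $W^{(d-3)!!}$ elements, and one of them has an entry $2W^{(d-3)!!}$;
\item for some winning state $q$, the configuration $\tuple{q,B\one}$ is winning only if $B\ge\frac23W^{d-3}$.
\end{enumerate}
\end{theorem}

For $W\ge n$ we have $W^{(d-3)!!}\ge(nW)^{\sqrt{d!}/(2d^{3/2})}$. Thus the exponent in Theorem~\ref{thm:main} is optimal up to a factor $2^{O(d)}$, and the one in Theorem~\ref{thm:abstract} up to a constant factor. This remains true for the unit updates of \cite{AMSS}, since expanding the weights gives $O(d^2+dW)$ states. The decision problems are hard as well.

\begin{theorem}\label{thm:time}
There is an $\varepsilon>0$ such that the following holds for every sufficiently large fixed $d$.
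\begin{enumerate}
\item The concrete problem for single-sided games with one color cannot be decided in deterministic time $O(L^{\varepsilon(d-7)!!})$. Here $L$ is the input length, with weights in unary and the credit in binary.
\item Under ETH, the abstract problem with two colors cannot be decided in deterministic time $O((nW)^{\varepsilon d^2})$.
\end{enumerate}
\end{theorem}

The next three sections give the constructions. Proofs that are omitted or sketched there are in the appendix.

\section{Solving the Abstract Problem (Proof of Theorem~\ref{thm:abstract})}

We may delete all states that are not winning. We then let Player $0$ discard energy. The game $\game^\circ$ has, for each state $q$, an additional state $q^\circ$ of Player $0$ with color $\kappa(q)$. At $q^\circ$ there is, for each counter, a loop that decrements it, and there is a transition of weight $0$ to $q$. Every transition $\tuple{q',w,q}$ of $\game$ is redirected to $q^\circ$.

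Until the last paragraph of this section we work in $\game^\circ$. We construct a strategy that keeps the total weight small in \emph{both} directions. The number $N=2nW$ bounds the number of states of $\game^\circ$. Every cycle and every simple path has its weight in $S=\{v\in\intgrs^{\cntrset}\mid\|v\|\le N\}$, and $|S|\le(3N)^d$.

\parg{Certificates.}
We first describe the sets of transitions in which Player $0$ can keep the weight bounded, with no control yet on the bound.

\begin{definition}
A \emph{certificate} for a set $F$ of transitions is a finite directed multigraph. Its vertices are labeled by states and its edges by transitions of $F$, in agreement with sources and targets. Moreover:
\begin{description}
\item[(C1)] Every state labels some vertex.
\item[(C2)] Let $u$ be labeled by $q$. If $q$ belongs to Player $1$, then each transition of $F$ with source $q$ labels an edge leaving $u$. If $q$ belongs to Player $0$ and is the source of a transition of $F$, then some edge leaves $u$.
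\item[(C3)] Every nonempty closed walk has weight $0$, and its highest color is even.
\end{description}
\end{definition}

\begin{lemma}\label{lem:cert}
The set of all transitions of $\game^\circ$ has a certificate.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $X$ be a certificate for $F$, and let $\cost:F\to\reals$ give nonnegative total cost to every closed walk of $X$. Then there are sets $F'\subseteq A\subseteq F$ such that:
\begin{enumerate}
\item $F'$ has a certificate;
\item $A$ contains all transitions of $F$ that leave states of Player $1$, and every state that is a source in $F$ is a source in $A$;
\item a cycle in $A$ has cost $0$ if it lies in $F'$, and positive cost otherwise.
\end{enumerate}
\end{lemma}

\parg{Choosing Half-Spaces.}
The size of a certificate will not matter. What matters is that Player $0$ needs to try few directions. Let $K=4d^3N$.

\begin{lemma}\label{lem:guess}
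Let $V$ be a real vector space spanned by vectors of $S$. One can assign a nonzero vector $\lambda_V(\Sigma)\in V$ to each $\Sigma\subseteq S\cap V$ with $\cone(\Sigma)\ne V$ so that the following holds. Let $\emptyset=\Sigma_0,\dots,\Sigma_m$ be such sets, where $\Sigma_{i+1}=\Sigma_i\cup\{v_i\}$ and $\lambda_V(\Sigma_i)\cdot v_i>0$ for all $i<m$. Then $m<K$.
\end{lemma}

\parg{Modes.}
Let $F$ have a certificate and contain a cycle. Let $V(F)$ be the span of the weights of its cycles and $\dim F=\dim V(F)$. Let $p(F)$ be the number of colors that occur on its cycles, and $\kappa(F)$ the highest of them. A \emph{mode} for $F$ specifies a cost, and hence a fixed pair $(A,F')$ given by Lemma~\ref{lem:split}. There are two kinds.
\begin{itemize}
\item In the \emph{parity mode}, transitions of color $\kappa(F)$ cost $(-1)^{\kappa(F)}$ and all others cost $0$. Lemma~\ref{lem:split} applies, because by (C3) an odd $\kappa(F)$ occurs on no closed walk of the certificate. Cycles of $F'$ avoid the color $\kappa(F)$, so $p(F')<p(F)$. If a cycle has positive cost, then it sees $\kappa(F)$ and $\kappa(F)$ is even.
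\item A \emph{balancing mode} is a set $\Sigma\subseteq S\cap V(F)$ with $\cone(\Sigma)\neq V(F)$. A transition of weight $w$ costs $\lambda_{V(F)}(\Sigma)\cdot w$. Lemma~\ref{lem:split} applies by (C3). Cycles of $F'$ are orthogonal to $\lambda_{V(F)}(\Sigma)$, so $\dim F'<\dim F$.
\end{itemize}

\parg{Memory of the strategy.}
Let $D=N^2(3NK)^d$ and $R=(dN)^dD$. Player $0$ maintains three objects.
\begin{itemize}
\item A simple path, the \emph{residue}. Each transition that is played is appended to it. If this closes a cycle, then the cycle is removed and we call it \emph{completed}.
\item Real numbers $b_k(v)$, the \emph{bins}, for $1\le k\le d$ and $v\in S$. They start at $0$ and are never reset.
\item A stack of \emph{frames} $0,\dots,m-1$. Frame $j$ consists of a set $F_j$, a mode for $F_j$ with its pair $(A_j,F_{j+1})$, and a \emph{debt}, which is a multiset over $S\cap V(F_j)$. The set $F_0$ contains all transitions. The set $F_m$ is acyclic, and we put $A_m=F_m$.
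\end{itemize}
To \emph{extend} the stack is to add frames in parity mode with empty debt until an acyclic set is reached. The initial stack is built in this way from $F_0$. Since $\dim F_j+p(F_j)$ strictly decreases with $j$, the height is at most $d+N$. Frames with a larger index are called \emph{deeper}.

\parg{Operation of the strategy.}
At a state $q$ of Player $0$, she takes the largest $i\le m$ such that $q$ is a source in $F_i$, and plays a transition of $A_i$.

Suppose that a cycle $Z$ of weight $v$ is completed. Its \emph{owner} is the least $j$ such that $Z\not\subseteq F_{j+1}$ or $Z$ contains a transition played before frame $j$ entered its present mode. If the latter holds then $Z$ is \emph{stale}, and otherwise it is \emph{fresh}. The owner exists because $F_m$ is acyclic, and $Z\subseteq F_j$ by minimality. Let $k=\dim F_j$.
\begin{description}
\item[(a)] If $Z$ is stale, add $v$ to the debt of frame $j$.
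\item[(b)] If $Z$ is fresh, frame $j$ is in a balancing mode and $b_k(v)<R$, increase $b_k(v)$ by~$1$.
\item[(c)] Otherwise frame $j$ \emph{switches}. Add $v$ and the debts of all deeper frames to its debt, and delete those frames. Let $\Sigma'=\emptyset$ if it was in parity mode, and $\Sigma'=\Sigma\cup\{v\}$ if it was in mode $\Sigma$.

If $\cone(\Sigma')\ne V(F_j)$, the frame enters mode $\Sigma'$. If $\cone(\Sigma')=V(F_j)$, it \emph{settles}, as follows. Let $y$ be the sum of its debt. Write $-y=\sum_{u\in\Sigma'}\alpha_uu$ with $\alpha_u\ge0$ and the largest $\alpha_u$ as small as possible. Subtract $\alpha_u$ from $b_k(u)$ for each $u\in\Sigma'$, empty the debt, and enter the parity mode anew.

In both cases, extend the stack.
\end{description}
These rules preserve the identity
\begin{equation}\label{eq:inv}
\text{weight of the play}=\text{weight of the residue}+\sum_{k,v}b_k(v)\,v+\text{sum of all debts}.
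\end{equation}
Debts are passed up the stack, but bins are not. So the large number $R$ enters the final bound only once, and each dimension costs just a polynomial factor. Colors contribute additively.

\begin{lemma}\label{lem:modes}
A fresh cycle has positive cost in the mode of its owner. While a frame stays in one mode, it owns fewer than $N$ stale cycles. A frame passes through at most $K$ consecutive balancing modes.
\end{lemma}

\begin{lemma}\label{lem:debt}
At all times the debts have at most $D$ elements in total, and every bin lies in $[0,R+1]$.
\end{lemma}

\begin{lemma}\label{lem:parity}
Every run of the strategy satisfies the parity condition.
\end{lemma}

\parg{Back to $\game$.}
We have $R=N^2(12d^4N^3)^d$. By \eqref{eq:inv} and Lemma~\ref{lem:debt}, the weight of every play has norm at most
\[
N+d(3N)^d(R+1)N+DN\;\le\;4dN^3(36d^4N^4)^d\;\le\;(3dN)^{4d+3}=:B .
\]
In particular, no run stays in a state $q^\circ$ forever. So Player $0$ can follow the strategy in $\game$ by simulating the moves at the states $q^\circ$, and the parity condition still holds. Started at $B$, the counters of $\game^\circ$ stay in $[0,2B]$, and $2B\le(3dN)^{4d+4}=\beta$. By induction on the play, the counters of $\game$, started and capped at $\beta$, are at least as large. This proves Theorem~\ref{thm:abstract}. \qed

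\section{Computing the Pareto Frontier (Proof of Theorem~\ref{thm:main})}

We use induction on the number $k$ of defined counters. Small values of these counters are moved into the control-state, and Theorem~\ref{thm:abstract} takes care of the other $d-k$ counters. Done directly, this multiplies the exponent by $O(d-k)$ in every step and leads to $d!$. The next lemma lets us pay this factor only once for every two steps.

\parg{One Small Counter.}

\begin{lemma}\label{lem:small}
Suppose that all states of $\game$ are winning. Let $c\in\cntrset$ and $B=2\beta(n+1,d,W)^2$. Let $y$ have value $nW$ on $c$ and value $B$ on all other counters. Then $\tuple{q,y}$ is $B$-winning for every state $q$.
\end{lemma}
{\em Proof sketch.}
If the other counters are large enough, then $nW$ suffices for $c$, as in dimension one. Let $\beta=\beta(n+1,d,W)$. By Theorem~\ref{thm:abstract}, Player $0$ can either win without ever holding a surplus on $c$, or gain a surplus of $1$ at a price of $\beta$ on the other counters. After $\beta$ such gains all counters are at least $\beta$. \qed

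\parg{The Induction.}
Define
\[
U_0=24\,d\,d!\,nW,\qquad U_{k+1}=U_k^{\lceil6\sqrt{d+2-k}\,\rceil}\quad(0\le k\le d+1).
\]
Then $U_{d+2}=B^*$, and for $0\le k\le d$ we have
\begin{equation}\label{eq:U}
U_{k+1}\ge U_k^6,\qquad U_{k+2}\ge U_k^{36(d-k+1)},\qquad U_{k+2}\ge2U_{k+1}.
\end{equation}

\begin{lemma}\label{lem:ind}
Let $\tuple{q,x}$ be winning with domain $C$, and let $k=|C|$. Let $\tuple{q,y}$ be an instantiation of it in which all counters outside $C$ are at least $2U_{k+1}$, and all but at most one of them are at least $U_{k+2}$. Then $\tuple{q,y}$ is $U_{k+2}$-winning.
\end{lemma}

By Lemmas~\ref{lem:ind} and~\ref{lem:shift}, instantiating a winning partial configuration with $B^*$ gives a $B^*$-winning one. The converse is part of Lemma~\ref{lem:shift}. Being $B^*$-winning is not affected by lowering entries above $B^*$ to $B^*$, so minimal winning configurations have no such entries. This proves Theorem~\ref{thm:main}. \qed

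\section{Lower Bounds (Proofs of Theorems~\ref{thm:size} and~\ref{thm:time})}\label{sec:lower}

\parg{Levels.}
Let $k=\lfloor d/2\rfloor-1$. For $1\le j\le k$, \emph{level} $j$ consists of two counters $a_j,b_j$. Put
\[
m_j=d-2j-1\ge1,\qquad M_0=W,\qquad M_j=M_{j-1}^{m_j},
\]
so that $M_k=W^{(d-3)!!}$. Level $j$ is \emph{standard} if $a_j=M_j$ and $b_j=0$.

\parg{Audits.}
We describe the game as a program, and all its states have color $0$. In $\mathbf{loop}\,\{\dots\}$, Player $0$ decides how often the body is executed, possibly zero times. In $\mathbf{challenge}\ P$, Player $1$ either continues or jumps to $P$, never to return. Hence the game is single-sided.

The macro $\take_0(z)$ is $z\dec W$. For $j\ge1$, the macro $\take_j(z)$ is
\[
\begin{array}{ll}
\mathbf{loop}\,\{a_j\dec1;\ b_j\inc1;\ z\dec1\}; & \mathbf{challenge}\ \audit_j(b_j,a_j);\\
\mathbf{loop}\,\{b_j\dec1;\ a_j\inc1\}; & \mathbf{challenge}\ \audit_j(a_j,b_j).
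\end{array}
\]
Let $\{u,v\}=\{a_j,b_j\}$, and let $z_0,\dots,z_{m_j}$ be the $d-2j$ counters outside the levels $1,\dots,j$. The program $\audit_j(u,v)$ repeats the following \emph{round} forever.
\[
\begin{array}{ll}
1. & \mathbf{loop}\,\{v\dec2;\ u\inc1\}\\
2. & \mathbf{loop}\,\{u\dec1;\ v\inc2;\ z_0\inc1\}\\
3. & \mathbf{loop}\,\{\take_{j-1}(z_{i-1});\ z_i\inc1\},\quad\text{for }i=1,\dots,m_j\text{ in turn}\\
4. & z_{m_j}\dec1
\end{array}
\]
There are $2k$ audits with $O(d)$ states each. An audit only tests a long-run balance on the $z_i$, so their initial values are irrelevant. This is why it can borrow the counters of the higher levels.

\begin{lemma}\label{lem:audit}
Let the levels $1,\dots,j-1$ be standard, and let the other counters have arbitrary nonnegative values. Then Player $0$ wins $\audit_j(u,v)$ iff $2u+v\ge2M_j$.
\end{lemma}

\parg{Size of the Frontier.}
Add an initial state in which Player $1$ selects one of the programs $\audit_j(a_j,b_j)$. For $0\le s\le M_k$, consider the credit in which the levels below $k$ are standard, $(a_k,b_k)=(s,2(M_k-s))$, and the remaining counters are $0$. It is winning by Lemma~\ref{lem:audit}. Take a strictly smaller credit, and let $j$ be the least level at which the two differ. Then the levels below $j$ are standard and $2a_j+b_j<2M_j$, so Player $1$ wins by selecting $\audit_j(a_j,b_j)$. Thus all these $M_k+1$ credits are minimal, which is part~1 of Theorem~\ref{thm:size}. Part~2 is Lemma~\ref{lem:audit} for $j=1$, since $M_1=W^{d-3}$. \qed

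\parg{Running Time.}
The audits of level $k$ provide zero tests for counters bounded by $M_k$. Part~1 of Theorem~\ref{thm:time} then follows from the time hierarchy theorem. For part~2, we let Player $1$ encode a truth assignment in the normal vector of a half-space, which can hold $\Omega(d^2\log W)$ bits. Both reductions are in the appendix.

\section{Applications to Other Problems}

Two further problems are reduced in \cite[Section~5]{AMSS} to single-sided games of polynomial size over the same counters. Let $L$ be the size of the input, with unit updates.

\subsection{Weak simulation of finite-state systems by VASS}

The reduction uses two colors. By Corollary~\ref{cor}, the minimal configurations of a $d$-dimensional {\sc vass} that weakly simulate a given finite-state system can be computed in time $L^{2^{O(d)}\sqrt{d!}}$.

\subsection{Model checking the guarded $\mu$-calculus}

For single-sided {\sc vass} and the fragment $L^{\mathit{sv}}_\mu$ of \cite{AMSS}, the number of colors grows with the alternation depth of the formula. By Theorem~\ref{thm:main}, the minimal configurations that satisfy a formula have entries at most $L^{2^{O(d)}\sqrt{d!}}$, at any alternation depth. For fixed $d$, computing them reduces in polynomial time to one finite parity game.

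\section{Conclusion and Outlook}

The exponent that governs the Pareto frontier of energy parity games is $\sqrt{d!}$, up to a factor $2^{O(d)}$. Colors affect only the finite parity game that is solved at the end.

Two questions remain. We have not determined the factor $2^{O(d)}$, that is, the exact base of the exponential. Also, our lower bound relies on the challenges of Player $1$. We do not know whether the exponent can be reduced to $2^{O(d)}$ when Player $0$ plays alone.

\newpage
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:cert}}

We use the self-covering trees of \cite{BJK,CRR}. For each state of $\game$, take a winning instantiation and unfold a winning strategy into a tree. Each node $u$ carries a state and a valuation $x(u)\ge0$. Call $u$ a \emph{repeat} if it has a proper ancestor $u'$ with the same state such that $x(u')\le x(u)$ and the highest color between $u'$ and $u$ is even.

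Every infinite branch contains a repeat. Indeed, from some point on its highest color is even and recurs in one fixed state, and Dickson's Lemma applies to the visits to this state. Cut every branch at its first repeat. By K\"onig's Lemma the tree becomes finite.

In front of every inner node with state $q$, insert a vertex labeled $q^\circ$. Replace every leaf $u$, with state $q$ and ancestor $u'$ as above, by a path of vertices labeled $q^\circ$ that uses the loops to discard $x(u)-x(u')$. End this path with a \emph{back edge} to $u'$, labeled by the transition from $q^\circ$ to $q$. The union of these graphs satisfies (C1) and (C2). Each vertex has a valuation that agrees with the edge weights, so closed walks have weight $0$.

A back edge and the tree path that it closes form a \emph{basic cycle}, whose highest color is even. A subtree can be entered only by the tree edge to its root, and it can be left only by a back edge. So a closed walk that uses a back edge uses its whole basic cycle, and each tree edge of the walk lies on such a basic cycle. The walk is thus a union of basic cycles, which gives (C3). \qed

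\subsection*{Proof of Lemma~\ref{lem:split}}

For a vertex $u$ of $X$, let $f(u)$ be the maximum of $-\cost(\pi)$ over all finite walks $\pi$ from $u$, including the empty one. The maximum exists because closed walks have nonnegative cost. An edge from $u$ to $u'$ with label $t$ satisfies $f(u)+\cost(t)\ge f(u')$. Let $h(q)$ be the least value of $f$ on vertices labeled $q$, and call the vertices that attain it \emph{minimal}.

Let $\hat A$ be the set of labels of edges that leave minimal vertices. Consider such an edge, with target $u'$ and label $t=\tuple{q,w,q'}$. The \emph{slack} of $t$ is
\[
s(t)=h(q)+\cost(t)-h(q')\ge f(u')-h(q')\ge0 .
\]
In particular, if $s(t)=0$ then $u'$ is minimal. We obtain $A$ from $\hat A$ as follows: at every state of Player $0$ that has a transition of positive slack in $\hat A$, delete the transitions of slack $0$. Let $F'=\{t\in A\mid s(t)=0\}$. Item~2 follows from (C1) and (C2). Item~3 holds because the cost of a cycle is the sum of its slacks.

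For item~1, keep the minimal vertices and those edges leaving them that have a label in $F'$. These edges lead to minimal vertices. Conditions (C1) and (C3) are clear, and so is (C2) for states of Player $1$. If a state $q$ of Player $0$ is a source in $F'$, then all transitions of $\hat A$ with source $q$ lie in $F'$. So every minimal vertex labeled $q$ keeps its outgoing edges, and it has at least one. \qed

\subsection*{Proof of Lemma~\ref{lem:guess}}

Let $k=\dim V$. If $k=0$ there is no set $\Sigma$ to consider, so let $k\ge1$. Let $\Lambda$ be the set of Euclidean unit vectors in $V$ that are orthogonal to $k-1$ linearly independent vectors of $S\cap V$. Then $|\Lambda|\le2|S|^{d-1}\le(3N)^{d^2}$. Put
\[
\Lambda(\Sigma)=\{\mu\in\Lambda\mid\mu\cdot v\le0\text{ for all }v\in\Sigma\}.
\]
This set is nonempty whenever $\cone(\Sigma)\ne V$. If $\Sigma$ spans $V$, take the outer normal of a facet of the cone. Otherwise, extend a basis of its span to $k-1$ independent vectors of $S\cap V$ and take a normal.

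Split $\Lambda(\Sigma)$ into two classes according to the sign of the first nonzero coordinate, and let $P$ be a larger class. The convex hull of $P$ lies in $V\setminus\{0\}$. By the centerpoint theorem \cite{Rado}, this hull contains a point $\lambda$ such that every closed half-space containing $\lambda$ contains at least $|P|/(d+1)$ points of $P$. Define $\lambda_V(\Sigma)=\lambda$.

If $\lambda\cdot v>0$, then no $\mu$ with $\mu\cdot v\ge\lambda\cdot v$ lies in $\Lambda(\Sigma\cup\{v\})$. Hence $|\Lambda(\Sigma\cup\{v\})|\le(1-\frac1{2d+2})\,|\Lambda(\Sigma)|$. If $m\ge K$, we get
\[
|\Lambda(\Sigma_m)|<(3N)^{d^2}e^{-K/(4d)}=(3Ne^{-N})^{d^2}<1,
\]
because $N\ge2$. This is a contradiction. \qed

\subsection*{Proof of Lemma~\ref{lem:modes}}

Let $Z$ be fresh with owner $j$, and let $t$ be a transition of $Z$, so that $t\in F_j$. When $t$ was played, the frames $0,\dots,j$ had their present modes, because a switch deletes all deeper frames. If Player $1$ chose $t$, then $t\in A_j$ by Lemma~\ref{lem:split}(2). If Player $0$ chose it, then she took it from some $A_i$ with $i\ge j$, and $A_i\subseteq A_j$. So $Z$ lies in $A_j$ but not in $F_{j+1}$, and its cost is positive by Lemma~\ref{lem:split}(3).

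When a frame enters a mode, the residue has fewer than $N$ transitions. Each stale cycle that the frame owns in this mode removes at least one of them.

Consecutive balancing modes start with $\emptyset$, and each next one adds the weight of a fresh cycle, which has positive cost. By Lemma~\ref{lem:guess} there are at most $K$ of them. \qed

\subsection*{Proof of Lemma~\ref{lem:debt}}

Let $\Delta_k=N(3NK)^k$. We claim that a frame with set $F$ and $\dim F=k$, together with all deeper frames, never holds more than $p(F)\Delta_k$ elements of debt. We use induction on $\dim F+p(F)$.

When the frame is created or has just settled, these debts are all empty. Until it next settles, it goes through one parity mode and at most $K$ balancing modes. In each mode it receives at most $N$ elements from the cycles that it owns, namely the stale ones and the one that ends the mode. The deeper frames that exist during a mode hold, or finally hand over, at most $(p(F)-1)\Delta_k$ elements in the parity mode and at most $N\Delta_{k-1}$ elements in a balancing mode. For $k\ge1$ the total is at most
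\[
(p(F)-1)\Delta_k+N+K(N+N\Delta_{k-1})\le p(F)\Delta_k .
\]
For $k=0$ there are no balancing modes, and the total is at most $(p(F)-1)\Delta_0+N=p(F)\Delta_0$. This proves the claim. For frame $0$ it gives the bound $N\Delta_d=D$.

Bins never exceed $R+1$, by rule (b). They decrease only when a frame settles. Consider a settlement of frame $j$, with $k=\dim F_j\ge1$, and let $s$ be an element of its debt. Then $-s\in V(F_j)=\cone(\Sigma')$. By Carath\'eodory's Theorem, $-s$ is a nonnegative combination of linearly independent vectors of $\Sigma'$. By Cramer's rule its coefficients are at most $d!\,N^d\le(dN)^d$. Summing over the debt shows that $\alpha_u\le(dN)^dD=R$ for all $u\in\Sigma'$.

Each $u\in\Sigma'$ was inserted at a time when $b_k(u)\ge R$. Since then, frame $j$ has been in balancing modes. No frame of smaller index has settled, as that would have deleted frame $j$. All deeper frames have had dimension less than $k$, so they have not touched $b_k$. Hence $b_k(u)\ge R\ge\alpha_u$ still holds, and the bin stays nonnegative. \qed

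\subsection*{Proof of Lemma~\ref{lem:parity}}

A run completes infinitely many cycles, and the height of the stack is bounded. Let $j$ be the least index that owns infinitely many cycles. From some time on, no smaller index owns a cycle. After that, frame $j$ is never deleted, $F_j$ is fixed, and all completed cycles lie in $F_j$. At any time, fewer than $N$ of the transitions played so far are outside completed cycles. So no color above $\kappa(F_j)$ occurs infinitely often.

Frame $j$ switches infinitely often. Otherwise it would remain in one mode and own infinitely many fresh cycles there, all handled by rule (b). This is impossible, because the finitely many bins $b_k(v)$ with $k=\dim F_j$ are then never decreased.

By Lemma~\ref{lem:modes}, infinitely many of these switches happen in the parity mode. Each of them is caused by a cycle of positive cost. Hence $\kappa(F_j)$ is even and occurs infinitely often. \qed

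\subsection*{Proof of Lemma~\ref{lem:small}}

Let $f(q)$ be the least value of $c$ for which the partial configuration with state $q$ and domain $\{c\}$ is winning. A winning strategy always keeps $c$ at or above the value of $f$ at the current state.

We first show $f\le nW$, by the gap argument that is familiar from dimension one. The minimum of $f$ is $0$, since otherwise every winning strategy would also win with one unit less on $c$. Suppose that $f$ exceeds $nW$ somewhere. Then there is a $t\ge0$ such that $f$ has no value in $(t,t+W]$ but $f(q)>t+W$ for some $q$. Start at $q$ with $c=f(q)-1$, and follow a strategy that wins for $f(q)$. While the play stays in states with $f>t+W$, we have $c\ge t+W$. If it enters a state $q'$ with $f(q')\le t$, then $c\ge t\ge f(q')$ at that moment. If we add a large enough constant to the initial values of the other counters, Player $0$ can switch there to a winning strategy for $q'$. So $f(q)-1$ suffices at $q$, a contradiction.

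The \emph{surplus} of a transition $\tuple{q,w,q'}$ is $f(q)+w(c)-f(q')$. It is nonnegative for all transitions of Player $1$, and for at least one transition at each state of Player $0$. Construct $\game_0$ by deleting the transitions of negative surplus, and by redirecting those of positive surplus to a new state $\top$ with an even color and a loop of weight $0$. All states of $\game_0$ are winning. Indeed, a strategy of $\game$ that wins with $c=f(q)$ uses no transition of negative surplus before the first one of positive surplus.

Let $\beta=\beta(n+1,d,W)$, so that $B=2\beta^2$. By Theorem~\ref{thm:abstract}, every $\tuple{q,\beta\one}$ is $\beta$-winning in both $\game_0$ and $\game$. Player $0$ now plays $\game$ under cap $B$, in phases $j=0,\dots,\beta-1$. In each phase she follows the $\beta$-winning strategy of $\game_0$ from the state where the phase begins. The phase ends with the first transition of positive surplus.

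During phase $j$ we have $c\ge f(q)+j$, where $q$ is the current state. The cap does not interfere with this, as $nW+\beta\le B$. By Lemma~\ref{lem:shift}, the other counters are at least $B-j\beta$ at the start of phase $j$, and at least $B-(j+1)\beta$ up to and including its end. If some phase lasts forever, the parity condition holds. Otherwise, after the last phase all counters are at least $\beta$, and she continues with the $\beta$-winning strategy of $\game$. \qed

\subsection*{Proof of Lemma~\ref{lem:ind}}

Assume the lemma for all smaller $k$. Call a partial configuration with domain $C$ \emph{thin} if its sorted values $x_1\le\dots\le x_k$ satisfy
\[
x_i<U_{i+1}\quad(1\le i<k)\qquad\text{and}\qquad x_k<2U_k .
\]
For $k=0$, every configuration counts as thin.

\parg{Configurations that are not thin.}
Let $\gamma$ be winning with domain $C$ and not thin. We claim:
\begin{quote}
$(*)$ Every instantiation of $\gamma$ with values at least $U_{k+1}$ outside $C$ is $U_{k+1}$-winning.
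\end{quote}
If $x_i\ge U_{i+1}$ for some $i<k$, restrict $\gamma$ to its $i-1$ smallest counters. All other counters of the instantiation are at least $U_{i+1}$, so the lemma for $i-1$ applies. If $x_k\ge2U_k$, restrict $\gamma$ to its $k-1$ smallest counters. The lemma for $k-1$ applies, with the largest counter of $C$ as the one exception. In both cases $(*)$ follows by Lemma~\ref{lem:shift}. This proves the lemma when $\tuple{q,x}$ is not thin.

\parg{Thin configurations.}
Define a game $\hgame$ over the counters $\cntrset\setminus C$. Its states are the thin winning configurations with domain $C$, with their original owners and colors, and a state $\top$ with an even color and a loop of weight $0$. Suppose that a transition of $\game$ with weight $w$ leads from such a configuration $\gamma$ to a winning configuration $\gamma'$ with domain $C$. Then $\hgame$ has a transition from $\gamma$ whose weight is $w$ restricted to $\cntrset\setminus C$. It goes to $\gamma'$ if $\gamma'$ is thin, and to $\top$ otherwise. All moves of Player $1$ are retained. Winning strategies of $\game$ visit only winning configurations, so all states of $\hgame$ are winning.

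Let $h$ be the number of states of $\hgame$. By \eqref{eq:U} we have $\prod_{i=2}^kU_i\le U_k^2$, and therefore
\[
h\;\le\;1+n\,k!\cdot2U_k\prod_{i=2}^kU_i\;\le\;1+2n\,d!\,U_k^3 .
\]
It follows that $6d(h+1)W\le U_0U_k^3\le U_k^4$.

Suppose that $k<d$. Apply Lemma~\ref{lem:small} to $\hgame$, taking for $c$ the exceptional counter of $y$, or any counter if there is none. It gives a strategy that wins under a cap $B$, from the credit $hW$ on $c$ and $B$ elsewhere. Here
\[
hW\le U_{k+1},\qquad B=2\beta(h+1,d-k,W)^2\le2U_k^{32(d-k+1)}\le U_{k+2}-U_{k+1},
\]
by \eqref{eq:U}. If $k=d$, then $\hgame$ has no counters and we take any winning strategy.

Player $0$ follows this strategy in $\game$ from $\tuple{q,y}$, under the cap $U_{k+2}$. By Lemma~\ref{lem:shift} with $t=U_{k+1}$, the counters outside $C$ stay at least $U_{k+1}$, up to and including a move that corresponds to entering $\top$. The counters in $C$ are not affected by the cap while they are thin. If $\top$ is never entered, the run is winning. Otherwise, up to truncation at $U_{k+2}$, the play reaches a configuration as in $(*)$. That configuration is $U_{k+2}$-winning, and Player $0$ continues from there. \qed

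\subsection*{Proof of Lemma~\ref{lem:audit}}

We use induction on $j$. Let $j>1$, and consider $\take_{j-1}(z)$, started when the levels below $j$ are standard. It preserves $a_{j-1}+b_{j-1}=M_{j-1}$ and does not touch the lower levels. By the induction hypothesis, Player $0$ survives the first challenge iff $2b_{j-1}+a_{j-1}\ge2M_{j-1}$, that is, iff $b_{j-1}=M_{j-1}$. Likewise, she survives the second one iff $a_{j-1}=M_{j-1}$. So she must execute each of the two loops exactly $M_{j-1}$ times, and if she does then every challenge loses for Player $1$. The macro therefore acts as $z\dec M_{j-1}$ and leaves level $j-1$ standard. For $j=1$ this holds by definition.

The quantity $2u+v$ is the same after every iteration of lines 1 and 2. Suppose that $2u+v\ge2M_j$. In each round, Player $0$ uses line~1 to reach $u\ge M_j$ and executes the body of line~2 exactly $M_j$ times. She then executes the $i$-th loop of line~3 exactly $M_{j-1}^{m_j-i}$ times. This adds $1$ to $z_{m_j}$, which pays for line~4. No counter becomes negative and all $z_i$ return to their old values, so she wins.

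Now suppose that $2u+v<2M_j$ and that Player $0$ has a winning strategy. Consider its run in which Player $1$ never jumps. Every loop decreases a counter that it does not increase, so there are infinitely many rounds. Let $\Phi=\sum_{i=0}^{m_j}M_{j-1}^i\,z_i$. In a round, line~2 increases $\Phi$ by less than $M_j$, lines 1 and 3 preserve it, and line~4 decreases it by $M_j$. So $\Phi$ eventually becomes negative, a contradiction. \qed

\subsection*{Proof of Theorem~\ref{thm:time}}

\paragraph{Part 1.}
Let $e\ge3$ be an integer. By the time hierarchy theorem, some binary language is decidable in time $O(\ell^{2e})$, but not in time $O(\ell^e)$, on inputs of length $\ell$. By the simulation of time by alternating space \cite{CKS}, it is accepted by an alternating machine that halts on all branches and whose work tape stores just a time and a tape position in binary. Encode the two halves of this tape as numbers, and use a third number for doubling and halving. This gives an alternating machine with a read-only input and three counters with zero tests. For large $\ell$ its counters stay below $\ell^{ce}$, where $c$ is an absolute constant. We choose $e=\lfloor(d-7)!!/c\rfloor$.

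Take the game of Section~\ref{sec:lower} with $d-4$ counters and $W=\ell$, so that $M_k=\ell^{(d-7)!!}$. Add two more pairs of counters at level $k$, each with its own copy of the audits of that level. A machine counter with value $x$ is represented by a pair $(a,b)=(M_k-x,x)$. In the initial credit all levels and pairs are standard, and the remaining counters are $0$.

The state of the machine and the position of its input head are kept in the control-state. Player $1$ makes the universal choices. Player $0$ makes the existential choices and announces the outcomes of tests. An announcement $x=0$ is followed by $\mathbf{challenge}\ \audit_k(a,b)$, which by Lemma~\ref{lem:audit} she survives iff $x=0$. After announcing $x>0$ she must move one unit from $b$ to $a$ and back. Acceptance leads to a loop of weight $0$, and rejection to a loop that decrements a counter. Thus Player $0$ wins iff the input is accepted.

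For fixed $d$, the instance has length $O(\ell^2)$ and can be built in time $O(\ell^3)$. An algorithm with running time $O(L^{e/2})$ would therefore decide the language in time $O(\ell^e)$, which is impossible.

\paragraph{Part 2.}
ETH \cite{IP} states that, for some $\delta>0$, satisfiability of 3-CNF formulas with $\nu$ variables cannot be decided in time $2^{\delta\nu}\nu^{O(1)}$. Given such a formula $\varphi$, let $k=\lfloor(d-1)/2\rfloor$, $s=\lceil\nu/k^2\rceil$ and $W=2^s$. Name the variables $x_{i,j}$, where $1\le i\le k$ and $0\le j<ks$. We use counters $g_0,\dots,g_k,f_1,\dots,f_k$ and identify them with their unit vectors. For $j=as+b$ with $0\le b<s$, let $u_j=2^bg_a$.

The initial state $h$ belongs to Player $0$. It has loops of weights $\pm(Wg_a-g_{a+1})$ for $a<k$, and $f_i-g_k$ for each $i$. Call a real vector $\lambda\ne0$ \emph{admissible} if $\lambda\ge0$ and $\lambda\cdot w\le0$ for all these loop weights $w$. Up to scaling, this means that $\lambda(g_a)=W^a$ and $0\le\lambda(f_i)\le2^{ks}$. We fix this scaling, so that $\lambda\cdot u_j=2^j$. Define
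\[
t_{i,ks}=\lambda(f_i),\qquad y_{i,j}=t_{i,j+1}-2^j,\qquad t_{i,j}=|y_{i,j}| .
\]
Every pattern of strict signs of the $y_{i,j}$ occurs for some admissible $\lambda$. To see this, start from $t_{i,0}=\frac12$ and put $t_{i,j+1}=2^j\pm t_{i,j}$.

We add an acyclic gadget that ends in a state $r$. The \emph{value} of one of its states is the $\lambda$-weight of the path to $r$ when Player $0$ maximizes and Player $1$ minimizes. Weights that are not mentioned are $0$.
\begin{itemize}
\item The state $T^\pm_{i,ks}$ moves to $r$ with weight $\pm f_i$.
\item The state $Y^\pm_{i,j}$ moves to $T^\pm_{i,j+1}$ with weight $\mp u_j$.
\item For $j<ks$, Player $0$ owns $T^+_{i,j}$ and Player $1$ owns $T^-_{i,j}$. From either state one can move to $Y^+_{i,j}$ or to $Y^-_{i,j}$.
\end{itemize}
By induction, $T^\pm_{i,j}$ has value $\pm t_{i,j}$ and $Y^\pm_{i,j}$ has value $\pm y_{i,j}$. From $h$, Player $0$ can select a clause. Player $1$ then selects one of its literals, and moves to $Y^-_{i,j}$ for $x_{i,j}$ and to $Y^+_{i,j}$ for $\neg x_{i,j}$. The state $r$ returns to $h$. It has color $2$, and all other states have color $1$. Reading $y_{i,j}>0$ as ``true'', we see that $\varphi$ is satisfiable iff, for some admissible $\lambda$, all clauses have negative value.

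If $\varphi$ is satisfiable, then Player $1$ can make every trip through the gadget have negative $\lambda$-weight. If $r$ is visited infinitely often, the $\lambda$-weight of the play tends to $-\infty$. Since $\lambda\ge0$, the state $h$ is not winning.

Suppose that $\varphi$ is unsatisfiable, and fix a memoryless strategy of Player $1$. Then some closed walk from $h$ that is consistent with it visits $r$ and has weight $\ge0$. Otherwise, Farkas' Lemma would give an admissible $\lambda$ that is negative on all of the finitely many consistent trips through the gadget, and $\varphi$ would be satisfiable. Let $\ell$ bound the lengths of these walks, over all memoryless strategies. Replace the parity condition by an extra counter that loses $1$ in every step and gains $\ell$ on leaving $r$. In the resulting energy game, Player $0$ wins with some credit against every memoryless strategy. If no credit is winning in a multidimensional energy game, then one memoryless strategy of Player $1$ defeats all credits \cite{BJK,VCDHRR}. Hence Player $0$ wins with some credit. The extra counter forces her to visit $r$ infinitely often, so $h$ is winning in the original game.

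For fixed $d$ we have $n=\nu^{O(1)}$ and $W\le2^{\nu/k^2+1}$, and $d\le4k$. An algorithm with running time $O((nW)^{\varepsilon d^2})$ would thus decide satisfiability in time $2^{16\varepsilon\nu}\nu^{O(1)}$. For $\varepsilon\le\delta/16$ this contradicts ETH. \qed

\end{document}
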